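\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Scalar Curvature of Toric Varieties\\ and the Liouville Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A toric K\"ahler metric is encoded by a convex function $G$ on the moment
polytope. Abreu proved that its scalar curvature is
$R=-\frac12\sum\p^2G^{ij}/\p y_i\p y_j$, where $(G^{ij})$ is the inverse
Hessian of $G$, and that the metric is extremal exactly when $R$ is affine.
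We give a shorter proof of this theorem, starting from the definition of
curvature. The formula is read off from the divergence of the holomorphic
coordinate fields, taken in action-angle coordinates, where the volume is
Lebesgue measure. No Christoffel symbol is evaluated, and the rules for
differentiating a determinant or an inverse matrix are not used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By the work of Delzant~\cite{Del}, closed symplectic toric manifolds $X_\De$
of dimension $2n$ are classified by their moment polytopes $\De\subset\R^n$.
Guillemin~\cite{Gui} showed how to describe invariant K\"ahler metrics on
$X_\De$ by convex functions $G$ on the polytope. Questions about the curvature
of such a metric thus become questions about $G$. One of them is whether the
metric is extremal in the sense of Calabi~\cite{Cal}, that is, critical within
its K\"ahler class for the integral of the squared scalar curvature.

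Abreu~\cite[Theorem 4.1]{Abr1} answered this question. He found that the
scalar curvature $R$ is a sum of second derivatives of the entries $G^{ij}$ of
the inverse Hessian of $G$, and that extremality means that $R$ is affine on
$\De$. His proof writes $R$ in terms of the logarithm of a Hessian determinant,
applies the Legendre transform, and then removes the determinant by a chain of
matrix identities. Donaldson~\cite{Don2} obtained the formula by computing the
whole curvature tensor and contracting it.

Here we show that both computations can be skipped. On a K\"ahler manifold the
Ricci curvature depends only on the divergences of the holomorphic coordinate
fields, and a divergence can be taken in any coordinates one likes. In
action-angle coordinates the volume form is constant, and the only nonconstant
components of these fields are the functions $\frac12G^{ij}$. Abreu's formula
follows in two lines. The facts just quoted are classical, the first going back
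to Bochner~\cite{Boc}. Our contribution is only to combine them into a proof of
the theorem.

We fix the setting in \S\ref{sec:toric}, and prove the relation between Ricci
curvature and divergence in \S\ref{sec:ricci}. Both parts of Abreu's theorem
are derived in \S\ref{sec:formulas}. In \S\ref{sec:compare} the argument is
compared with earlier ones. Repeated indices are summed from $1$ to $n$.

\section{Preliminaries on toric K\"ahler metrics}
\label{sec:toric}

This section recalls the definition of the metrics in question,
following~\cite{Gui} and~\cite{Abr1}. Let $\De\subset\R^n$ be a Delzant
polytope, with interior $\De^\circ$. Thus $\De$ is cut out by inequalities
\[
l_r(y)=\langle y,u_r\rangle-\lambda_r\geq0,\qquad r=1,\ldots,d,
\]
one for each facet, and the normals $u_r$ of the facets through any vertex form
a basis of $\Z^n$. The moment map $\phi:X_\De\to\De$ identifies $\De$ with
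$X_\De/T^n$, and $M=\phi^{-1}(\De^\circ)$ is open and dense in $X_\De$.

Let $f$ be smooth near $\De$, and suppose that
\begin{equation}\label{eq:defg}
G=\frac12\sum_{r=1}^d l_r\log l_r+f
\end{equation}
has positive definite Hessian $(G_{ij})$ on $\De^\circ$, with inverse
$(G^{ij})$. Put $x=\p G/\p y$, and let $F(x)=\langle x,y\rangle-G(y)$ be the
Legendre dual of $G$. Then $y=\p F/\p x$, so
\begin{equation}\label{eq:jac}
\frac{\p x_k}{\p y_j}=G_{jk},\qquad
\frac{\p y_i}{\p x_j}=\frac{\p^2F}{\p x_i\p x_j}=G^{ij}.
\end{equation}
On $M\cong\C^n/2\pi\im\,\Z^n$ we have holomorphic coordinates $z=x+\im\,\theta$,
in which $T^n$ acts by translating $\theta$. The metric $g$ defined by $G$ is
the one with K\"ahler form
\begin{equation}\label{eq:form}
\om=\frac{\im}{2}\,\frac{\p^2F}{\p x_j\p x_k}\,dz_j\wedge d\bar z_k
   =G^{jk}\,dx_j\wedge d\theta_k=dy_k\wedge d\theta_k .
\end{equation}
Its moment map is $y$, and $(y,\theta)$ are called action-angle coordinates.

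\begin{remark}{\rm
To speak of this metric on $X_\De$ presupposes that (\ref{eq:form}) extends to
a K\"ahler form there. The exact condition on $f$ is given
in~\cite[Theorem 2.8]{Abr2}. We will not need it, since our computations on $M$
use only the positivity of $(G_{ij})$.}
\end{remark}

\section{Ricci curvature and divergence}
\label{sec:ricci}

Let $g$ be any K\"ahler metric, with Levi-Civita connection $\nabla$ and
curvature tensor $\Rm$, all extended complex linearly. In local holomorphic
coordinates put $Z_j=\p/\p z_j$ and $g_{j\bar k}=g(Z_j,\oZ_k)$, and let
$g^{j\bar k}$ denote the inverse metric. As in~\cite{Abr1}, the scalar curvature
is normalized by
\[
R=g^{j\bar k}\Ric(\oZ_k,Z_j),
\]
which is half the Riemannian trace of $\Ric$. On a compact manifold, the
Euler--Lagrange equation for an extremal metric (Calabi~\cite{Cal}) says that
the vector field $\grad^{1,0}R=g^{j\bar k}(\oZ_kR)\,Z_j$ is holomorphic.

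The divergence $\dv V$ of a vector field is the trace of $\nabla V$. Since
$\nabla$ is torsion free and $\om^n$ is parallel, it is also given by the Lie
derivative
\begin{equation}\label{eq:lie}
\mathcal{L}_V\,\om^n=(\dv V)\,\om^n .
\end{equation}

The one fact we need about curvature is Bochner's identity
\begin{equation}\label{eq:bochner}
\Ric(\oZ_k,Z_j)=-\oZ_k(\dv Z_j).
\end{equation}
Here is the proof. Because $\nabla$ is torsion free and preserves types, the
field $\nabla_{\oZ_k}Z_j=\nabla_{Z_j}\oZ_k$ has both type $(1,0)$ and type
$(0,1)$, so it vanishes. Writing $\nabla_{Z_i}Z_j=\Gamma_{ij}^mZ_m$, we get
\[
\Rm(Z_i,\oZ_k)Z_j=-\nabla_{\oZ_k}\nabla_{Z_i}Z_j=-(\oZ_k\Gamma_{ij}^m)\,Z_m .
\]
The maps $V\mapsto\nabla_VZ_j$ and $V\mapsto\Rm(V,\oZ_k)Z_j$ take values of
type $(1,0)$, so their traces are $\Gamma_{ij}^i$ and $-\oZ_k\Gamma_{ij}^i$. By
definition these traces are $\dv Z_j$ and $\Ric(\oZ_k,Z_j)$, which proves
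(\ref{eq:bochner}).

\section{The scalar curvature formula and extremality}
\label{sec:formulas}

We return to the toric metric (\ref{eq:form}), for which
$g_{j\bar k}=\frac12G^{jk}$ and $g^{j\bar k}=2G_{jk}$. By (\ref{eq:jac}) and the
chain rule,
\begin{equation}\label{eq:field}
Z_j=\frac12\Bigl(G^{ij}\frac{\p}{\p y_i}-\im\,\frac{\p}{\p\theta_j}\Bigr),
\end{equation}
and, for every function $h$ of $y$ alone,
\begin{equation}\label{eq:raise}
g^{j\bar k}\,\oZ_kh=G_{jk}\frac{\p h}{\p x_k}=\frac{\p h}{\p y_j}.
\end{equation}

In the coordinates $(y,\theta)$ the form $\om^n$ has constant coefficient. By
(\ref{eq:lie}), the divergence in these coordinates is therefore the Euclidean
one, and (\ref{eq:field}) shows that
\begin{equation}\label{eq:div}
\dv Z_j=\frac12\,\frac{\p G^{ij}}{\p y_i}.
\end{equation}
This is a function of $y$ alone, so (\ref{eq:bochner}) and (\ref{eq:raise}) give
\[
R=-g^{j\bar k}\,\oZ_k(\dv Z_j)=-\frac{\p}{\p y_j}\dv Z_j
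 =-\frac12\,\frac{\p^2G^{ij}}{\p y_i\p y_j}.
\]

For the extremal condition, (\ref{eq:raise}) gives
$\grad^{1,0}R=(\p R/\p y_j)Z_j$. This field is holomorphic on $M$ if and only if
every $\oZ_k$ annihilates its coefficients. By (\ref{eq:raise}) again, this
means that all the $\p^2R/\p y_i\p y_j$ vanish, that is, $R$ is affine on the
convex set $\De^\circ$. Finally, $R$ and $\grad^{1,0}R$ are smooth on $X_\De$
and $M$ is dense. Hence the field is holomorphic on $X_\De$ as soon as it is so
on $M$, and $R$ is affine on $\De$ as soon as it is so on $\De^\circ$.

This completes the proof of the following result.

\begin{theorem}[Abreu]\label{th:main}
Let $\De\subset\R^n$ be a Delzant polytope, and let $g$ be the K\"ahler metric
on $X_\De$ that a potential $G$ of the form (\ref{eq:defg}) defines through
(\ref{eq:form}).
\begin{description}
\item[(i)] The scalar curvature of $g$ is
\[
R=-\frac12\sum_{i,j=1}^n\frac{\p^2G^{ij}}{\p y_i\p y_j}
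\]
on $\De^\circ$, and hence, by continuous extension, on all of $\De$.
\item[(ii)] The metric $g$ is extremal if and only if $R$ is an affine function
of $y$.
\end{description}
\end{theorem}

\begin{example}{\rm
Take the standard simplex and $f=0$, which gives the Fubini--Study metric on
$\C P^n$. Here $G^{ij}=2(\delta_{ij}y_i-y_iy_j)$, with no summation. So
$\dv Z_j=1-(n+1)y_j$ and $R=n(n+1)$. For $n=2$ this is the value $6$ found
in~\cite{Abr1}.}
\end{example}

\section{Comparison with earlier proofs}
\label{sec:compare}

The proof in~\cite{Abr1}, like the exposition in~\cite{Apo}, starts from the
formula $\Ric(\oZ_k,Z_j)=-\oZ_kZ_j\log\det(g_{a\bar b})$. That formula is
(\ref{eq:bochner}) with the divergence already evaluated in the holomorphic
coordinates, and this evaluation is what brings in the determinant. After the
Legendre transform the determinant has to be removed again, by means of the
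identity
\begin{equation}\label{eq:old}
G^{ij}\frac{\p}{\p y_i}\log\det(G_{ab})=-\frac{\p G^{ij}}{\p y_i}.
\end{equation}
In~\cite{Abr1} and in~\cite[\S2.1]{Don2} this takes three steps: Jacobi's
formula for the derivative of a determinant, the symmetry of the third
derivatives of $G$, and the formula for the derivative of an inverse matrix. By
evaluating the divergence in action-angle coordinates instead, we dispense with
the determinant formula, with its Legendre transform, and with all three steps
of (\ref{eq:old}).

A second route is Donaldson's~\cite[Lemma 5]{Don2}. He computes the curvature
tensor in holomorphic coordinates, converts the derivatives to the variables
$y$, identifies the result with $\p^2G^{ij}/\p y_k\p y_l$, and contracts twice.
A third route goes through almost-K\"ahler geometry, where the same expression
appears as a moment map~\cite{Don1} and as a special case of a general formula
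in Darboux coordinates~\cite[\S4]{Lej}. These approaches give more than
Theorem~\ref{th:main}, at the price of computing a connection or its variation.
Above, only the trace $\Gamma_{ij}^i$ is needed, and the volume form supplies
it. One also sees why $R$ is linear in $(G^{ij})$: these functions enter as
components of vector fields, and the two operators applied to them have
constant coefficients.

None of the ingredients is new. Identity (\ref{eq:bochner}) is the coordinate
form of Bochner's formula for holomorphic vector fields; its version for
Hamiltonian Killing fields, in terms of the Laplacian of the moment map, can be
found in~\cite[\S2.4]{Lej}. Equation (\ref{eq:div}) amounts to the familiar
expression for the Laplacian of $y_j$ in action-angle coordinates. In Hessian
geometry the functions $\dv Z_j$ are the components of the first Koszul
form~\cite{Shi}. Up to a constant factor they also make up the vector field
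whose Euclidean divergence Donaldson uses to rewrite Abreu's
equation~\cite[\S2.1]{Don2}. The rule (\ref{eq:raise}) and the deduction of
part~(ii) from it are essentially Abreu's, so the simplification lies in
part~(i).

\end{document}
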